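\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\AC{\mathsf{AC}}
\newcommand\DC{\mathsf{DC}}
\newcommand\SVC{\mathsf{SVC}}
\newcommand\Davis{\mathsf{Davis}}
\newcommand\Gap{\mathsf{Gap}}
\newcommand\Conv{\mathsf{Conv}}
\newcommand\Dir{\mathsf{Dir}}
\newcommand\Col{\mathsf{Col}}
\newcommand\Cov{\mathsf{Cov}}
\newcommand\thr{\operatorname{th}}
\newcommand\tr{\operatorname{tr}}
\newcommand\lad{\operatorname{lad}}
\newcommand\res{{\restriction}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\LL{\mathbf{L}}

\begin{document}

\title{Converse Fixed-Point Theorems and the Axiom of Choice}
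\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davis proved that a lattice is complete if all its monotone self-maps have fixed points. We show that this converse of the Knaster--Tarski theorem is equivalent to the axiom of choice over $\ZF$, provided that $0^\#$ does not exist or that Blass's principle of small violations of choice holds. In particular, it fails in every symmetric extension in which choice fails. The lemma on gaps behind Davis's proof is equivalent to the axiom of choice with no proviso. In contrast, the converse of Markowsky's fixed-point theorem does not imply the axiom of choice, and the directed completeness of chain-complete posets lies strictly between dependent choice and full choice.
\end{abstract}

\section*{Introduction}

Order-theoretic \emph{fixed-point theorems} obtain fixed points from completeness. The Knaster--Tarski theorem~\cite{Tar} does so for monotone maps on complete lattices. Abian and Brown~\cite{AB} need suprema of well-ordered subsets only. Dubut and Yamada~\cite{DY} remove reflexivity and transitivity, and check in Isabelle/HOL that the axiom of choice ($\AC$) is not used. Three classical results show that, for posets, the completeness assumptions are the right ones.
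\begin{itemize}
\item \emph{Fixed points in lattices:} Answering a question of Tarski, Davis~\cite{Dav} proved that a lattice is complete if every monotone self-map has a fixed point. She first finds a gap between two transfinite sequences in any incomplete lattice.
\item \emph{Least fixed points in posets:} Markowsky~\cite{Mar} proved that a poset is chain-complete if every monotone self-map has a least fixed point. Ern\'e~\cite{Ern} gave related characterizations in terms of well-ordered subsets.
\item \emph{Chains and directed sets:} Every chain-complete poset is directed-complete~\cite{Iwa,Coh,Mar}. Yamada and Dubut~\cite{YD} formalized this result under $\AC$.
\end{itemize}
All three proofs use $\AC$. The last two results appear as future work in~\cite{DY}, with the remark that they need some form of choice. Other fixed-point statements are known to be equivalent to $\AC$~\cite{Tas}, but to our knowledge this has not been decided for any of these three.

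In this paper we show that the lattice case and the poset case behave differently. We obtain the following results.
\begin{itemize}
\item Gaps (Section~\ref{sec:gap}): Davis's lemma on gaps is equivalent to $\AC$ over $\ZF$.
\item The converse of Knaster--Tarski (Section~\ref{sec:fp}): Suppose that $0^\#$ does not exist, or that small violations of choice ($\SVC$) holds. Then from \emph{any} failure of $\AC$ we construct an incomplete lattice on which every monotone map has a fixed point. Thus Davis's theorem is equivalent to $\AC$ under either hypothesis. A model separating the two would have to contain $0^\#$, and could not be a symmetric extension of a model of $\ZFC$ by a set forcing. We do not know whether such a model exists.
\item Markowsky's theorems (Section~\ref{sec:mar}): The other two results hold in a model where the reals cannot be well-ordered and Davis's theorem fails. The third result implies dependent choice ($\DC$), and does not follow from it.
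\end{itemize}

The difficulty in the main theorem is the source of the fixed points. In the model of Section~\ref{sec:mar}, choice fails but every lattice with suprema of well-ordered subsets is complete. The fixed points must therefore come from something other than completeness. We build a lattice in which a monotone map without fixed points is forced to make infinitely many choices that cannot be made.

\paragraph{Earlier techniques.}
We combine ideals and filters as in the construction of canonical extensions~\cite{GH}. The linear orders of Section~\ref{sec:rigid} are variants of those of Baumgartner~\cite{Bau}, and Lemma~\ref{lem:ladder} adapts the usual club argument for such orders. Section~\ref{sec:inst} relies on Jensen's square and covering theorems, and on results of Blass and Usuba. The model in Section~\ref{sec:mar} is a symmetric extension of a standard kind; for related work on countable definable sets see~\cite{KL}. The proofs below have not been formalized.

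\section{Preliminaries}

We work in $\ZF$. Cardinals are initial ordinals, and $\aleph(X)$ is the least ordinal that does not inject into $X$. A \emph{club} is a closed unbounded set. An object is \emph{explicit} if it is defined by a formula from the data at hand. Explicit objects can be formed for all values of a parameter at once, without choice. The word ``first'' refers to the standard well-orderings of finite sets, finite sequences and finite functions of ordinals.

\subsection{Completeness and Converse Statements}

A poset is \emph{well-complete}, \emph{chain-complete} or \emph{directed-complete} if every well-ordered subset, chain or directed subset, respectively, has a supremum. The empty set is included in each case.

\begin{fact}[{\cite{AB}; \cite[Section~3]{DY}}]\label{fact:lfp}
Every monotone self-map of a well-complete poset has a least fixed point.
\end{fact}

A \emph{gap} in a lattice is a pair $(A,B)$ of possibly empty chains, with $A$ well-ordered and $B$ dually well-ordered, such that $A\le B$ elementwise and no $x$ satisfies $A\le x\le B$. We study four theorems of $\ZFC$.
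\begin{description}
\item[$\Davis$:] A lattice on which every monotone self-map has a fixed point is complete~\cite{Dav}.
\item[$\Gap$:] Every incomplete lattice has a gap~\cite[Lemma~1]{Dav}.
\item[$\Conv$:] A poset on which every monotone self-map has a least fixed point is chain-complete~\cite{Mar}.
\item[$\Dir$:] Every chain-complete poset is directed-complete~\cite{Mar}.
\end{description}

The principle $\SVC$ says that there is a set $S$ such that every nonempty set is an image of $S\times\alpha$ for some ordinal $\alpha$. It holds in every symmetric extension of a model of $\ZFC$ by a set forcing~\cite{Bla}.

\subsection{Towers}

We first put an arbitrary failure of choice into a convenient form.

\begin{fact}[{H.~Rubin; see \cite[Theorem~9.1]{Jec}}]\label{fact:rubin}
If $2^\nu$ is well-orderable for every ordinal $\nu$, then $\AC$ holds.
\end{fact}

A \emph{tower} is an increasing sequence $(Y_\alpha)_{\alpha<\kappa}$ of nonempty well-orderable subsets of some $2^\nu$, such that $\kappa$ is a limit ordinal, $Y_\alpha=\bigcup_{\beta<\alpha}Y_\beta$ for limit $\alpha<\kappa$, and $\bigcup_{\alpha<\kappa}Y_\alpha$ is not well-orderable.

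\begin{lem}\label{lem:dich}
If $\AC$ fails, then there is a tower or an incomplete well-complete lattice.
\end{lem}
\begin{proof}
Take $\nu$ such that $2^\nu$ is not well-orderable. The well-orderable subsets of $2^\nu$ form a lattice with no greatest element. If this lattice is closed under unions of well-ordered chains, it is well-complete. Otherwise take an increasing sequence $(Z_\beta)_{\beta<\kappa}$ of nonempty members, of least possible length, whose union is not well-orderable. Then $\kappa$ is a limit ordinal, and the sets $Y_\alpha=\bigcup_{\beta<1+\alpha}Z_\beta$ form a tower.
\end{proof}

Given a tower, put $\mu=\aleph(2^\nu)$, and let $W_\alpha$ be the nonempty set of surjections $\mu\to Y_\alpha$. We call its elements \emph{labels}. We regard a label as a function from the ordinal $\nu\cdot\mu$ to $2$, extended by zeros to any larger ordinal. In particular, labels are linearly ordered lexicographically.

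\begin{lem}\label{lem:tower}
For a tower, neither of the following exists:
\begin{enumerate}
\item[(a)] a function selecting an element of $W_\alpha$ for every $\alpha$ in an unbounded subset of $\kappa$;
\item[(b)] an ordinal $\alpha_0<\kappa$ and a function that sends each $(\alpha,w)$ with $\alpha_0\le\alpha<\kappa$ and $w\in W_\alpha$ to a pair $(\beta,w')$ with $\alpha<\beta<\kappa$ and $w'\in W_\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
A well-ordered sequence of labels well-orders the union of their ranges, by first occurrence. This gives (a).

For (b), start from one label in $W_{\alpha_0}$ and iterate the function. Suppose that at a limit step the indices so far have supremum $\alpha<\kappa$. The labels so far give an explicit enumeration of $Y_\alpha$ of length less than $\mu$. Padding it with its first term gives a label in $W_\alpha$, and we continue. Eventually the indices are unbounded in $\kappa$, contradicting (a).
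\end{proof}

\section{Incomplete Lattices without Gaps}\label{sec:gap}

We fill all the gaps of a lattice with new elements that carry labels, and repeat this along a tower.

\subsection{Filling the Gaps}

Let $L$ be a bounded lattice. Ideals and filters are nonempty. Preorder the disjoint union of the ideals $I,I'$ and the filters $F,F'$ of $L$ by
\[
\begin{aligned}
I\le I'&\iff I\subseteq I', &\qquad I\le F&\iff x\le y\text{ for all }x\in I,\ y\in F,\\
F\le F'&\iff F\supseteq F', & F\le I&\iff F\cap I\ne\emptyset .
\end{aligned}
\]
The only distinct objects that become equivalent are $\dn x$ and $\up x$, and we identify both with $x$. Let $\widehat L$ be the Dedekind--MacNeille completion of the resulting poset.

The join and the meet of two ideals remain their join and meet in this poset. Indeed, a filter above both is above their join, and a filter meeting both meets their intersection. The same holds dually for filters. Hence the ideals and the filters form two sublattices of $\widehat L$, whose intersection is $L$.

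A \emph{cut} is a pair $k=(I,F)$ with $I\le F$. Ordered componentwise, the cuts form a complete lattice $K(L)$: the supremum of a family consists of the ideal generated by its ideals and the intersection of its filters.

Let $P$ be a nonempty poset, whose elements we call \emph{variables}.

\begin{defi}
$E(L,P)$ is the set of monotone maps $t$ from the up-sets of $P$ to $\widehat L$ such that
\begin{itemize}
\item $t(\emptyset)$ is an ideal and $t(P)$ is a filter;
\item $t$ has a finite \emph{support} $Z\subseteq P$, meaning that $t(U)$ depends only on $U\cap Z$.
\end{itemize}
\end{defi}

This is a lattice under the pointwise operations. Its constant maps are exactly those with value in $L$, so we regard $L$ as a bounded sublattice of $E(L,P)$. For a cut $k=(I,F)$ and a variable $u$, define $\iota(k,u)\in E(L,P)$ by
\[
\iota(k,u)(U)=\begin{cases}F&\text{if }u\in U,\\ I&\text{otherwise.}\end{cases}
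\]
The map $\iota$ is monotone in both arguments.

Now fix a linear extension $\prec$ of $P$. It lets us extract a variable from a nonconstant $t$.

\begin{lem}\label{lem:thr}
Let $t\in E(L,P)$ and let $U$ be an up-set.
\begin{enumerate}
\item[(a)] If $t(U)\ne t(P)$, there is a $\prec$-greatest $u$ with $t(U\cup\{v\mid u\preceq v\})=t(P)$. It lies outside $U$. We denote it by $\thr^-(t,U)$.
\item[(b)] If $t(U)\ne t(\emptyset)$, there is a $\prec$-least $u$ with $t(U\cap\{v\mid u\prec v\})=t(\emptyset)$. It lies in $U$. We denote it by $\thr^+(t,U)$.
\item[(c)] Suppose $t\le t'$, $t(\emptyset)=t'(\emptyset)$ and $t(P)=t'(P)$. Then $\thr^\pm(t,U)\preceq\thr^\pm(t',U)$ whenever both sides are defined.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $Z$ be a support. The set $Z\setminus U$ is nonempty, and its least element satisfies the equation. If $u$ satisfies the equation, then $Z\setminus U$ has an element $\succeq u$, and the least such element satisfies it too. So there is a greatest solution, and it lies in $Z\setminus U$. Part (b) is dual. For (c), every solution of the equation in (a) for $t$ is a solution for $t'$, and every solution of the equation in (b) for $t'$ is a solution for $t$.
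\end{proof}

We call these variables the \emph{thresholds} of $t$.

\subsection{Iteration along a Tower}\label{sec:iter}

Fix a tower. Let $L_0$ be the two-element lattice, put $L_{\alpha+1}=E(L_\alpha,P_\alpha)$, take unions at limits, and let $L_\kappa=\bigcup_{\alpha<\kappa}L_\alpha$. For now we only require that each poset $P_\alpha$
\begin{itemize}
\item comes with a linear extension $\prec$ and a map assigning a label in $W_\alpha$ to each variable;
\item is an ordinal sum of at least two nonempty \emph{levels} $P_\alpha^0,P_\alpha^1,\dots$.
\end{itemize}
Every $y\in L_\kappa\setminus L_0$ belongs to $L_{\beta+1}\setminus L_\beta$ for a unique $\beta$, its \emph{stage}. It then has an explicit \emph{label} in $W_\beta$, namely the label of $\thr^-(y,\emptyset)$.

Put $K_\alpha=K(L_\alpha)$, and define a monotone map $\pi_\alpha:L_\kappa\to K_\alpha$ by
\[
\pi_\alpha(y)=\bigl(\{x\in L_\alpha\mid x\le y\},\ \{x\in L_\alpha\mid y\le x\}\bigr).
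\]
Two properties are immediate from the definitions.
\begin{enumerate}
\item[($\pi$1)] If $t\in L_{\alpha+1}$, then $\pi_\alpha(t)=(t(\emptyset),t(P_\alpha))$. In particular, $\pi_\alpha(\iota(k,u))=k$.
\item[($\pi$2)] If $\pi_\alpha(y)=(I,F)$, then $I\cap F$ is $\{y\}$ when $y\in L_\alpha$, and is empty otherwise.
\end{enumerate}

\begin{lem}\label{lem:incomplete}
The lattice $L_\kappa$ is incomplete and has no gap.
\end{lem}
\begin{proof}
Suppose that $L_\kappa$ is complete. For $\alpha<\kappa$ consider the cut $k=(\{0\},\{1\})$ of $L_\alpha$, and put $y_\alpha=\sup\{\iota(k,u)\mid u\in P^0_\alpha\}$. This element lies between $\iota(k,u)$ and $\iota(k,u')$ for $u\in P_\alpha^0$ and $u'\in P_\alpha^1$. So $\pi_\alpha(y_\alpha)=k$, and $y_\alpha\notin L_\alpha$ by ($\pi$2). The labels of the $y_\alpha$ contradict Lemma~\ref{lem:tower}(a).

Now let $A\le B$ be well-orderable subsets of $L_\kappa$. By Lemma~\ref{lem:tower}(a), their elements have bounded stages, so $A\cup B\subseteq L_\alpha$ for some $\alpha<\kappa$. Let $k$ consist of the ideal generated by $A$ and the filter generated by $B$ in $L_\alpha$. Then $A\le\iota(k,u)\le B$ for any $u\in P_\alpha$.
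\end{proof}

\begin{thm}\label{thm:gap}
Over $\ZF$, the statement $\Gap$ is equivalent to $\AC$.
\end{thm}
\begin{proof}
One direction is Davis's. Suppose that $\AC$ fails, and apply Lemma~\ref{lem:dich}. A well-complete lattice has no gap, since $\sup A$ lies between $A$ and $B$. If there is a tower, use Lemma~\ref{lem:incomplete} with $P_\alpha=2\times W_\alpha$, ordered lexicographically.
\end{proof}

\section{Fixed Points in Incomplete Lattices}\label{sec:fp}

Without choice, the absence of gaps is not enough for our purpose: we must also exclude maps that keep moving one label to another. To do so we surround each label by \emph{markers} that record its finite restrictions. A monotone map will be unable to exchange these markers.

We first state a general condition under which the markers can be built. In Section~\ref{sec:inst} we derive it from each of the two hypotheses of the main theorem.

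\subsection{General Setting}

\begin{defi}
Let $\theta$ be an infinite cardinal and $\Lambda>\theta$ a regular cardinal. A \emph{$\theta$-colouring} of $\Lambda$ is a pair $(c,\lad)$ such that:
\begin{itemize}
\item $c$ maps $\Lambda$ to the finite subsets of $\theta$;
\item for each club $C\subseteq\Lambda$ and each finite $e\subseteq\theta$, $\lad(C,e)$ is a strictly increasing $\omega$-sequence in $C$ whose supremum $\delta$ satisfies $e\subseteq c(\delta)$.
\end{itemize}
\end{defi}

\begin{description}
\item[$\Col$:] There is a definable class function $\theta\mapsto\Lambda(\theta)$, parameters allowed, such that for every ordinal $\gamma$ some function chooses a $\theta$-colouring of $\Lambda(\theta)$ for each infinite cardinal $\theta<\gamma$.
\end{description}

Assume $\Col$ and fix a tower. We specify $P=P_\alpha$, given $L_\alpha$. Write $W=W_\alpha$ and $K=K_\alpha$. Let $\theta$ be the least infinite cardinal that is at least $\nu\cdot\mu$, $\aleph(W)$ and $\aleph(K^K)$. We regard $W$ as a subset of $2^\theta$. Take a $\theta$-colouring $(c,\lad)$ of $\Lambda=\Lambda(\theta)$.

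These colourings can be chosen for all stages at once. Indeed, by induction on the length, the possible runs of the construction of length at most $\kappa$ form a set. So a single $\gamma$ bounds every $\theta$ that can occur, and we fix a function for this $\gamma$ as in $\Col$.

\paragraph{Positions.}
Order $\Lambda^\omega$ lexicographically. A \emph{node} is an eventually zero sequence. The nodes are explicitly well-ordered, and there are $\Lambda$ many nodes between any two distinct sequences. Writing $\sup x$ for the supremum of the entries of $x$, put
\[
Q_e=\{x\in\Lambda^\omega\mid x\text{ is a node, or }c(\sup x)=e\}\qquad(e\subseteq\theta\text{ finite}).
\]

A \emph{marker} is a triple $m=(\xi,\sigma,\varepsilon)$, where $\sigma:e\to2$ for a finite $e=e(m)\subseteq\theta$, $\xi\in e$, and $\varepsilon\in\{-,+\}$. For each $e$ there are finitely many markers with $e(m)=e$, say $n_e$. Number them explicitly by $j(m)<n_e$. Define cardinals
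\[
\rho_0=\omega,\qquad\rho_{j+1}=\aleph\bigl(\Lambda^\omega\times(\rho_j+\omega)\times W\bigr).
\]
Let $B_m$ be the linear order $\rho_j+(\rho_{n-j})^*$, where $j=j(m)$, $n=n_{e(m)}$, and $*$ reverses the order. Its least element is $0$.

The \emph{positions} of $m$ are the elements of $Q_{e(m)}\times B_m$, ordered lexicographically. A \emph{node position} is a position whose first coordinate is a node. The node positions are explicitly well-ordered.

\paragraph{Variables.}
The poset $P$ is the ordinal sum of levels $P^\xi$ for $\xi<\theta$. The level $P^\xi$ has two kinds of variables, both with label $w$:
\begin{itemize}
\item $p_{\xi,w}$, for $w\in W$;
\item $(m,z,w)$, for a marker $m=(\xi,\sigma,\varepsilon)$, a position $z$ of $m$, and $w\in W$.
\end{itemize}
We also write $m$ for the set of variables $(m,z,w)$. The strict order within $P^\xi$ consists of the following relations, where a relation involving a marker holds for all of its variables:
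\begin{itemize}
\item $(m,z,w)<(m,z',w')$ if $z<z'$;
\item $(\xi,\sigma,-)<p_{\xi,w}<(\xi,\sigma,+)$ if $\sigma\subseteq w$;
\item $(\xi,\sigma,-)<(\xi,\tau,+)$ if $\sigma\cup\tau$ is a function.
\end{itemize}

The linear extension $\prec$ lists, in each level, first the negative markers, then the $p_{\xi,w}$ in the order of their labels, and then the positive markers. Markers of the same sign are listed in the standard well-ordering. Within a marker we order by position and then by label. Thus $(P,\prec)$ is divided into $\theta$ many convex \emph{pieces}: the markers, and the sets $\{p_{\xi,w}\mid w\in W\}$.

For a negative marker $m$, let $U_m$ be the up-set generated by $m$, and put $\thr_m(t)=\thr^-(t,U_m)$. For a positive marker $m$, let $U_m$ be the complement of the down-set generated by $m$, and put $\thr_m(t)=\thr^+(t,U_m)$. In both cases Lemma~\ref{lem:thr} gives
\begin{equation}\label{eq:out}
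\thr_m(t)\notin m\quad\text{whenever it is defined.}
\end{equation}

\subsection{Rigidity of Markers}\label{sec:rigid}

We show that a marker cannot be mapped into the rest of $(P,\prec)$ without collapsing. The first lemma says that order embeddings preserve the suprema of sufficiently fast sequences.

\begin{lem}\label{lem:ladder}
Let $\beta<\Lambda$, and let $h$ be a strictly increasing map from the nodes with first entry $\beta$ into $\Lambda^\omega$. There is an explicit club $C\subseteq\Lambda$ above $\beta$ with the following property.

Let $\delta_0<\delta_1<\cdots$ lie in $C$, and put $x=\langle\beta,\delta_0,\delta_1,\dots\rangle$. Let $y\in\Lambda^\omega$ satisfy $h(q)\le y\le h(q')$ whenever $q<x<q'$ and $q,q'$ are in the domain of $h$. Then $y$ is not a node and $\sup y=\sup x$.
\end{lem}
\begin{proof}
Let $s$ be a finite sequence starting with $\beta$. The sequences $y^s_\gamma=h(s^\frown\gamma^\frown0^\omega)$, for $\gamma<\Lambda$, are strictly increasing. As $\Lambda$ is regular and uncountable, there is a least $n$ such that $y^s_\gamma(n)$ is not eventually constant in $\gamma$. Let $\gamma_s$ be the least ordinal from which $y^s_\gamma\res n$ is constant, and let $s^*$ be that constant value. The function $g_s(\gamma)=y^s_\gamma(n)$ is nondecreasing on $[\gamma_s,\Lambda)$ and not eventually constant. So it is unbounded in $\Lambda$.

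Let $C$ consist of the limit ordinals $\delta>\beta$ such that, for every $s$ with entries below $\delta$,
\begin{itemize}
\item $\gamma_s$ and the entries of $s^*$ are below $\delta$;
\item $g_s$ maps $[\gamma_s,\delta)$ cofinally into $\delta$.
\end{itemize}
These are closure conditions under explicit functions, so $C$ is a club.

Given $x$, $y$ and $i<\omega$, put $s=\langle\beta,\delta_0,\dots,\delta_{i-1}\rangle$. Then $y^s_{\delta_i}\le y\le y^s_{\delta_i+1}$, and both bounds extend $s^*$. Hence $y$ extends $s^*$, and its next entry lies between $g_s(\delta_i)\ge\delta_i$ and $g_s(\delta_i+1)<\delta_{i+1}$.

Thus for every $i$, the sequence $y$ has an entry in $[\delta_i,\delta_{i+1})$ preceded only by entries below $\delta_i$. These entries occur at distinct places, so every entry of $y$ precedes one of them. The claim follows.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $m$ be a marker, and let $H$ be a monotone partial map from the positions of $m$ to $(P\setminus m,\prec)$. Suppose that $H$ is defined at all node positions, and takes no value at three of them.

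Then there are an explicit $\beta<\Lambda$ and an explicit club $C$ above $\beta$ with the following property. If $\delta_0<\delta_1<\cdots$ lie in $C$ and $c(\sup_i\delta_i)=e(m)$, then $H$ is undefined at the position $(\langle\beta,\delta_0,\delta_1,\dots\rangle,0)$.
\end{lem}
\begin{proof}
The map $q\mapsto H(q,0)$ is strictly increasing on nodes. There are only $\theta<\Lambda$ pieces, and they are convex. So there is a least $\beta$ such that $H(\beta^\frown0^\omega,0)$ and $H((\beta+1)^\frown0^\omega,0)$ lie in the same piece $R$. Then $R$ contains every value $H(x,b)$ with $x(0)=\beta$. Since $\Lambda$ does not inject into $W$, the piece $R$ is a marker $m'\ne m$. We identify $R$ with the lexicographic product $Q_{e(m')}\times B_{m'}\times W$.

We claim that $e(m')\ne e(m)$. Suppose otherwise, and put $n=n_{e(m)}$, $j=j(m)$ and $j'=j(m')$, so that $j\ne j'$. On $\{\beta^\frown0^\omega\}\times B_m$, the map $H$ is at most two-to-one. Hence $R$ contains a strictly increasing sequence of length $\rho_j$ and a strictly decreasing one of length $\rho_{n-j}$.
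\begin{itemize}
\item For each fixed first coordinate, an increasing sequence in $R$ uses only finitely many elements of the reversed part of $B_{m'}$. Numbering these in order of appearance, we inject the sequence into $\Lambda^\omega\times(\rho_{j'}+\omega)\times W$. So $\rho_j<\rho_{j'+1}$, that is, $j\le j'$.
\item The same argument for the decreasing sequence gives $n-j\le n-j'$.
\end{itemize}
Together these contradict $j\ne j'$, which proves the claim.

For a node $q$ with $q(0)=\beta$, let $h(q)\in Q_{e(m')}$ be the first coordinate of $H(q,0)$. The map $h$ is strictly increasing. Indeed, suppose $h(q)=h(q')$ with $q<q'$, and consider the second coordinate of $H(\cdot,0)$ on the nodes between $q$ and $q'$. It is strictly increasing, since otherwise $\Lambda$ many nodes would inject into $W$. This embeds a dense order into $B_{m'}$, which is impossible.

Let $C$ be the club given by Lemma~\ref{lem:ladder} for $h$. Let $x=\langle\beta,\delta_0,\delta_1,\dots\rangle$ be as in the statement, and suppose that $H(x,0)$ is defined. Its first coordinate $y\in Q_{e(m')}$ satisfies the hypothesis of that lemma. So $y$ is not a node, and
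\[
e(m')=c(\sup y)=c(\sup x)=e(m).
\]
This contradicts the claim.
\end{proof}

\subsection{Existence of Fixed Points}

Let $L_\kappa$ be built from the posets $P_\alpha$ just defined, and let $f:L_\kappa\to L_\kappa$ be monotone. We first apply the Knaster--Tarski theorem to the cuts at each stage.

\begin{lem}\label{lem:cut}
For each $\alpha<\kappa$ there are an explicit level $P_\alpha^\xi$ and an explicit cut $k\in K_\alpha$ such that $\pi_\alpha(f(\iota(k,u)))=k$ for all $u\in P_\alpha^\xi$.
\end{lem}
\begin{proof}
For $\zeta<\theta$, define a monotone map $\varphi_\zeta:K\to K$ by
\[
\varphi_\zeta(k)=\sup\{\pi_\alpha(f(\iota(k,u)))\mid u\in P^\zeta\}.
\]
The sequence $(\varphi_\zeta)_{\zeta<\theta}$ is pointwise nondecreasing. It is not injective, since $\theta\ge\aleph(K^K)$. So there is a least $\zeta$ with $\varphi_\zeta=\varphi_{\zeta+1}$. Let $\xi=\zeta+1$, and let $k$ be the least fixed point of $\varphi_\zeta$. For $u\in P^\xi$ we get
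\[
k=\varphi_\zeta(k)\le\pi_\alpha(f(\iota(k,u)))\le\varphi_\xi(k)=k.\qedhere
\]
\end{proof}

With this $\xi$ and $k=(I,F)$, write $f_\alpha(u)=f(\iota(k,u))$ for $u\in P^\xi$. By ($\pi$1), every value $t$ of $f_\alpha$ that lies in $L_{\alpha+1}$ satisfies $t(\emptyset)=I$ and $t(P)=F$. So Lemma~\ref{lem:thr}(c) applies to such values.

For a marker $m$ of level $\xi$ and a node position $z$ of $m$, put
\[
T(m,z)=\{\thr_m(t)\mid t=f_\alpha(m,z,w')\text{ for some }w'\in W,\ t\in L_{\alpha+1},\ \thr_m(t)\text{ is defined}\}.
\]
Call $\alpha$ \emph{revealing} if one of these sets is a singleton. In that case the first such pair $(m,z)$ determines a variable, and hence an explicit label in $W_\alpha$. By Lemma~\ref{lem:tower}(a), the revealing ordinals are bounded in $\kappa$.

The next lemma is the main step.

\begin{lem}\label{lem:progress}
Suppose that $f$ has no fixed point and that $\alpha$ is not revealing. Then for each $w\in W_\alpha$ there is an explicit element of $L_\kappa\setminus L_{\alpha+1}$.
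\end{lem}
\begin{proof}
Put $p=p_{\xi,w}$. Consider $p$ together with the variables $(m,z,w)$ of level $\xi$ for which $z$ is a node position. These variables are explicitly well-ordered. If $f_\alpha$ sends one of them outside $L_{\alpha+1}$, take the image of the first such variable. So assume that all their images lie in $L_{\alpha+1}$, and let $t=f_\alpha(p)$.

\emph{Choosing a sign.}
Suppose that $t(\up p)=F$ and $t(P\setminus\dn p)=I$. An up-set containing $p$ includes $\up p$, and any other up-set is included in $P\setminus\dn p$. So $t=\iota(k,p)$, which is then a fixed point of $f$. Hence one of the two equations fails. Let $\varepsilon=-$ if the first fails, and $\varepsilon=+$ otherwise. For finite $e\subseteq\theta$ containing $\xi$, put $m_e=(\xi,w\res e,\varepsilon)$.

\emph{Thresholds are defined.}
We claim that $\thr_{m_e}(t)$ is defined for all sufficiently large finite $e$. Suppose $\varepsilon=-$. Then $\up p\subseteq U_{m_e}$. The other elements of $U_{m_e}$ are
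\begin{itemize}
\item the variables of $m_e$;
\item the $p_{\xi,w'}$ with $w'\ne w$ and $w'\res e=w\res e$;
\item the variables of the markers $(\xi,\tau,+)$ such that $\tau\not\subseteq w$ but $\tau$ is compatible with $w\res e$.
\end{itemize}
Any given variable fails to be on this list once $e$ is large enough. As $t$ has finite support, $t(U_{m_e})=t(\up p)\ne F$ for large $e$. The case $\varepsilon=+$ is dual, and gives $t(U_{m_e})=t(P\setminus\dn p)\neq I$. This proves the claim.

Let $e_0$ be the first finite set containing $\xi$ such that $\thr_{m_e}(t)$ is defined for all finite $e\supseteq e_0$. Fix such an $e$, and let $u\in m_e$. Then $f_\alpha(u)\le t$ if $\varepsilon=-$, and $f_\alpha(u)\ge t$ if $\varepsilon=+$. In either case $\thr_{m_e}(f_\alpha(u))$ is defined whenever $f_\alpha(u)\in L_{\alpha+1}$. So we have a partial map
\[
H_e(z)=\thr_{m_e}\bigl(f_\alpha(m_e,z,w)\bigr),\qquad\text{defined exactly when }f_\alpha(m_e,z,w)\in L_{\alpha+1}.
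\]

\emph{Applying rigidity.}
The map $H_e$ is defined at all node positions. It is monotone by Lemma~\ref{lem:thr}(c), and its values avoid $m_e$ by~\eqref{eq:out}.

Suppose that it takes the same value $v$ at node positions $z_0<z_1<z_2$. For every $w'\in W$ we have
\[
(m_e,z_0,w)<(m_e,z_1,w')<(m_e,z_2,w).
\]
Lemma~\ref{lem:thr}(c) then gives $T(m_e,z_1)=\{v\}$. This is impossible, since $\alpha$ is not revealing.

Thus Lemma~\ref{lem:rigid} applies to $H_e$, and gives explicit $\beta_e$ and $C_e$. Since $\theta<\Lambda$, the set $C=\bigcap_{e\supseteq e_0}C_e$ is a club. Let $(\delta_i)_{i<\omega}=\lad(C,e_0)$, and put
\[
e=c(\sup\nolimits_i\delta_i)\supseteq e_0,\qquad x=\langle\beta_e,\delta_0,\delta_1,\dots\rangle\in Q_e .
\]
Then $H_e$ is undefined at $(x,0)$. Therefore $f_\alpha(m_e,(x,0),w)$ is the required element.
\end{proof}

\begin{thm}\label{thm:general}
Assume $\Col$. If $\AC$ fails, then there is an incomplete lattice on which every monotone self-map has a fixed point.
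\end{thm}
\begin{proof}
By Lemma~\ref{lem:dich} and Fact~\ref{fact:lfp}, we may assume that there is a tower. The lattice $L_\kappa$ is incomplete by Lemma~\ref{lem:incomplete}.

Suppose that a monotone $f:L_\kappa\to L_\kappa$ has no fixed point. Take $\alpha_0<\kappa$ above all revealing ordinals. For $\alpha\ge\alpha_0$ and $w\in W_\alpha$, send $(\alpha,w)$ to the stage and the label of the element given by Lemma~\ref{lem:progress}. That stage exceeds $\alpha$, which contradicts Lemma~\ref{lem:tower}(b).
\end{proof}

\subsection{Instances}\label{sec:inst}

It remains to verify $\Col$.

\paragraph{Small violations of choice.}
By Blass~\cite{Bla}, $\SVC$ holds if and only if some set forcing forces $\AC$. Usuba~\cite{Usu} showed that in this case there is a definable inner model $M$ of $\ZFC$ such that some generic extension of the universe $V$ is also a generic extension of $M$, by a poset $\mathbb P\in M$.

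\begin{prop}\label{prop:svc}
$\SVC$ implies $\Col$.
\end{prop}
\begin{proof}
Let $\Lambda=\Lambda(\theta)$ be the successor of $\max(\theta,|\mathbb P|)$, computed in $M$. Forcing with $\mathbb P$ preserves the regularity of $\Lambda$ and the stationarity of its subsets. So these are also preserved in the intermediate model $V$.

In $M$, split the ordinals of cofinality $\omega$ below $\Lambda$ into disjoint stationary sets $S_e$, indexed by the finite $e\subseteq\theta$. Choose a cofinal sequence $\eta_\delta:\omega\to\delta$ for each such ordinal $\delta$. Since $M$ satisfies $\AC$, this can be done for all $\theta<\gamma$ at once.

Put $c(\delta)=e$ for $\delta\in S_e$, and $c(\delta)=\emptyset$ elsewhere. Given $C$ and $e$, let $\delta$ be the least limit point of $C$ in $S_e$. Let the $i$-th term of $\lad(C,e)$ be the least element of $C$ above $\eta_\delta(i)$ and the earlier terms.
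\end{proof}

\paragraph{Absence of $0^\#$.}
Write $\LL$ for the constructible universe. We use two theorems of Jensen.

\begin{fact}[Global square~\cite{Jen,FK}]
There is a sequence $(C_\alpha)$, definable in $\LL$ and indexed by the limit ordinals that are singular in $\LL$, with the following properties. The set $C_\alpha$ is a club in $\alpha$ of order type $o(\alpha)<\alpha$. If $\beta<\alpha$ is a limit point of $C_\alpha$, then $\beta$ is singular in $\LL$ and $C_\beta=C_\alpha\cap\beta$.
\end{fact}

\begin{fact}[Covering, in $\ZFC$~\cite{DJ}]
If $0^\#$ does not exist, then every set $X$ of ordinals is contained in a constructible set of cardinality at most $\max(|X|,\omega_1)$.
\end{fact}

Assume that $0^\#$ does not exist. Applying covering in $\LL[X]$, where $X$ is a cofinal subset of $\tau$ of order type $\operatorname{cf}\tau$, we obtain in $\ZF$:
\begin{equation}\label{eq:cover}
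\text{if $\tau$ is regular in $\LL$, then }\tau<\max(\operatorname{cf}\tau,\omega_1)^+ .
\end{equation}
Let $\lambda$ be an uncountable limit cardinal of cofinality $\omega$, and let $\tau=(\lambda^+)^{\LL}$. By~\eqref{eq:cover}, $\operatorname{cf}\tau<\lambda$ is impossible. As $\lambda$ is singular, $\operatorname{cf}\tau>\lambda$. Hence $\lambda^+=\tau$, and $\lambda^+$ is regular.

The \emph{trace} of an ordinal $\alpha$ is the finite set $\tr(\alpha)=\{\alpha,o(\alpha),o(o(\alpha)),\dots\}$, continued as long as $o$ is defined.

\begin{lem}\label{lem:trace}
Let $\alpha$ have uncountable cofinality, and let $C\subseteq\alpha$ be a club. There are an explicit ordinal $\tau$, regular in $\LL$ and of the same cofinality as $\alpha$, an explicit club $D\subseteq\tau$, and an explicit strictly increasing continuous map $g:D\to C$, such that $\tr(\beta)\subseteq\tr(g(\beta))$ for all $\beta\in D$.
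\end{lem}
\begin{proof}
We use induction on $\alpha$. If $\alpha$ is regular in $\LL$, take $\tau=\alpha$, $D=C$ and the identity map. Otherwise let $d:o(\alpha)\to C_\alpha$ be the increasing enumeration. The limit ordinals $\beta<o(\alpha)$ with $d(\beta)\in C$ form a club in $o(\alpha)$. For these $\beta$ we have $o(d(\beta))=\beta$, so $\tr(\beta)\subseteq\tr(d(\beta))$. Apply the induction hypothesis to this club, and compose with $d$.
\end{proof}

\begin{prop}\label{prop:sharp}
If $0^\#$ does not exist, then $\Col$ holds.
\end{prop}
\begin{proof}
Put $\lambda_i=\aleph_{\omega\cdot(i+1)}$ and $\Lambda(\theta)=\lambda_\theta^+$. All the $\lambda_i^+$ are regular. The intervals $J_i=(\lambda_i,\lambda_i^{++})$ are pairwise disjoint, so
\[
c(\delta)=\{i<\theta\mid\tr(\delta)\cap J_i\ne\emptyset\}
\]
is finite. To define $\lad$, we prove a more general claim by induction on $|e|$.

Let $C$ be a club in an ordinal whose cofinality is uncountable and exceeds $\lambda_i^+$ for all $i\in e$. We claim that there is an explicit strictly increasing $\omega$-sequence in $C$ whose supremum has a trace meeting $J_i$ for every $i\in e$.
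\begin{itemize}
\item If $e$ is empty, take the first $\omega$ elements of $C$.
\item Otherwise let $i=\max e$, and let $\alpha$ be the supremum of the first $\lambda_i^+$ elements of $C$. Apply Lemma~\ref{lem:trace} to $C\cap\alpha$, obtaining $\tau$, $D$ and $g$. By~\eqref{eq:cover}, $\lambda_i^+\le\tau<\lambda_i^{++}$. So $D\cap J_i$ is a club in $\tau$. The induction hypothesis for this club and $e\setminus\{i\}$ gives a sequence with supremum $\beta\in D\cap J_i$. Its image under $g$ lies in $C$ and has supremum $g(\beta)$. Since $\beta\in\tr(\beta)\subseteq\tr(g(\beta))$, this image is as required.
\end{itemize}
All the definitions are explicit in $\theta$, so $\Col$ follows.
\end{proof}

Davis's theorem, Theorem~\ref{thm:general}, and Propositions~\ref{prop:svc} and~\ref{prop:sharp} now give the main result.

\begin{thm}\label{thm:main}
Assume $\ZF$, and assume that $0^\#$ does not exist or that $\SVC$ holds. The following are equivalent:
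\begin{enumerate}
\item the axiom of choice;
\item every lattice on which each monotone self-map has a fixed point is complete.
\end{enumerate}
\end{thm}

\section{Chain-Completeness and Directed Completeness}\label{sec:mar}

We now turn to $\Conv$ and $\Dir$. One part of Markowsky's argument needs no choice; see also~\cite{Ern}.

\begin{lem}\label{lem:lfp}
If every monotone self-map of a poset has a least fixed point, then the poset is well-complete.
\end{lem}
\begin{proof}
Let $A$ be a well-ordered subset. Put $f(x)=x$ if $x$ is an upper bound of $A$. Otherwise let $f(x)$ be the least $a\in A$ with $a\not\le x$. This map is monotone, and its fixed points are exactly the upper bounds of $A$.
\end{proof}

Unlike Fact~\ref{fact:lfp}, this lemma does not extend to non-transitive relations.

\begin{exa}
Take the set $\{\bot\}\cup\omega\cup\{a_n\mid n\in\omega\}$. Let $\sqsubseteq$ be the reflexive relation in which $\bot$ is below everything, $\omega$ has its usual order, and $n+1\sqsubseteq a_n\sqsubseteq n$ for all $n$. It is antisymmetric, and $\omega$ has no upper bound.

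Let $f$ be monotone. If $f(\bot)=\bot$, then $\bot$ is the least fixed point. Otherwise the image of $f$ lies in $\{x\mid f(\bot)\sqsubseteq x\}$, which contains neither $\bot$ nor a cycle of three distinct elements. By antisymmetry, $f$ is then constant on each triangle $\{n,n+1,a_n\}$. So $f$ is constant outside $\bot$ and has exactly one fixed point, which is least.
\end{exa}

\subsection{Both Statements Are Weaker than Choice}

Let $\Cov$ say that every set is the union of a well-ordered family of countable sets. Under $\Cov$, Iwamura's argument can be applied to the indices of the family.

\begin{lem}\label{lem:cov}
Assume $\DC$ and $\Cov$. Then every well-complete poset is directed-complete. In particular, $\Conv$ and $\Dir$ hold.
\end{lem}
\begin{proof}
Let $D=\bigcup_{\xi<\gamma}D_\xi$ be directed, with each $D_\xi$ countable. For $J\subseteq\gamma$ put $D_J=\bigcup_{\xi\in J}D_\xi$. For nonempty finite $X\subseteq D$, let $\xi(X)$ be the least $\xi$ such that $D_\xi$ contains an upper bound of $X$. For finite $e\subseteq\gamma$, the set
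\[
g(e)=\{\xi(X)\mid X\subseteq D_e\text{ is finite and nonempty}\}
\]
is countable. Call $J$ \emph{closed} if $g(e)\subseteq J$ for all finite $e\subseteq J$. In that case $D_J$ is directed.

The closure of a countable set is countable, by $\DC$. The closure of an uncountable $J$ has cardinality $|J|$, because each $g(e)$ has an explicit enumeration of length less than $\omega_1$.

We show by induction on $|J|$ that $D_J$ has a supremum whenever $J$ is closed.
\begin{itemize}
\item If $J$ is countable, then so is $D_J$. Hence $D_J$ has a well-ordered cofinal subset.
\item Otherwise enumerate $J$ in order type $|J|$, and let $J_\beta$ be the closure of the first $\beta$ terms. Each $J_\beta$ is smaller than $J$. The suprema of the sets $D_{J_\beta}$ form a well-ordered chain, whose supremum is that of $D_J$.
\end{itemize}
Take $J=\gamma$. The last assertion follows from Lemma~\ref{lem:lfp}, since chains are directed.
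\end{proof}

\begin{thm}\label{thm:model}
If $\ZF$ is consistent, then so is $\ZF+\DC+\Conv+\Dir+\neg\AC+\neg\Davis$.
\end{thm}
\begin{proof}
Over a model $M$ of $\ZFC$, force with finite partial functions $\omega_1\times\omega\to2$, adding Cohen reals $r_\alpha$ for $\alpha<\omega_1$. Let $\mathcal G$ be the abelian group of automorphisms that flip finitely many bits. Let $\mathcal G_\alpha$ be the subgroup that flips no bit in $\alpha\times\omega$. Let $N$ be the symmetric extension given by the filter generated by the $\mathcal G_\alpha$, for $\alpha<\omega_1$.
\begin{itemize}
\item \emph{$\DC$ holds in $N$.} This is true of every symmetric extension by a forcing with the countable chain condition and a countably complete filter~\cite{Kar}.

\item \emph{$\Cov$ holds in $N$.} A hereditarily symmetric name $\dot x$ is fixed by some $\mathcal G_\alpha$, and this subgroup has countable index. So the $\mathcal G$-orbit of $\dot x$ is countable in $M$. It is fixed pointwise by $\mathcal G_\alpha$, as $\mathcal G$ is abelian. Hence the values of the names in this orbit form a set that is countable in $N$, and the canonical name for this set is fixed by all of $\mathcal G$.

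Given a hereditarily symmetric name $\dot X$, enumerate in $M$ the names occurring in it. The corresponding sequence of countable sets has a name fixed by $\mathcal G$, so it belongs to $N$. It covers the value of $\dot X$.

\item \emph{$\AC$ fails in $N$.} Let $R_\alpha$ be the set of finite modifications of $r_\alpha$. The sequence $(R_\alpha)_{\alpha<\omega_1}$ belongs to $N$. Suppose that a choice function for it has a name fixed by $\mathcal G_\alpha$. Some condition forces its value at $\alpha$ to be a particular finite modification of $r_\alpha$. Flip a bit of $r_\alpha$ that this condition does not mention. The same condition then forces a different value, which is impossible.
\end{itemize}
Now Lemma~\ref{lem:cov} gives $\Conv$ and $\Dir$ in $N$. Since $N$ satisfies $\SVC$, Theorem~\ref{thm:main} shows that $\Davis$ fails there.
\end{proof}

\subsection{Directed Completeness Is Stronger than Dependent Choice}

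\begin{thm}
$\Dir$ implies $\DC$ and the existence of a subset of $\mathbb R^2$ without the Baire property. Consequently, if $\ZF$ is consistent, then $\Dir$ lies strictly between $\DC$ and $\AC$.
\end{thm}
\begin{proof}
Suppose that $\DC$ fails. Then some nonempty tree of finite sequences has no leaves and no infinite branch. Let $D$ be the set of nonempty finite lists of elements of this tree. Put $s<t$ if every entry of $s$ occurs in $t$ and also has a proper extension occurring in $t$. This makes $D$ a directed poset with no greatest element.

If $s<t$, then the longest entry of $t$ is longer than that of $s$. So an infinite chain in $D$ would have order type $\omega$. Its entries would form an enumerated set in which every element has a proper extension, and this gives an infinite branch. Hence all chains are finite, and $D$ with a least element added refutes $\Dir$.

Now assume $\DC$, and suppose that all subsets of $\mathbb R^2$ have the Baire property. Let $X$ be the union of a chain of meagre subsets of $\mathbb R$. Let $R$ be the set of pairs $(x,y)\in X^2$ such that every member of the chain containing $y$ contains $x$. For each $y$, the set $\{x\mid(x,y)\in R\}$ is meagre. By the Kuratowski--Ulam theorem, $R$ is meagre. So $X^2=R\cup R^{-1}$ is meagre, and hence so is $X$. The meagre sets therefore form a chain-complete poset that is directed and has no greatest element. Again $\Dir$ fails.

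Shelah~\cite{She} showed that, if $\ZF$ is consistent, so is $\ZF+\DC$ together with the Baire property for all sets of reals, and hence for all subsets of $\mathbb R^2$. Thus $\DC$ does not imply $\Dir$. By Theorem~\ref{thm:model}, $\Dir$ does not imply $\AC$.
\end{proof}

\section{Conclusion}

The fixed-point theorems of Knaster--Tarski and Markowsky need no choice, but their converses differ in strength. The converse for posets, and the passage from chains to directed sets, are strictly weaker than $\AC$. The converse for lattices recovers all of $\AC$ whenever $0^\#$ does not exist or $\SVC$ holds, and the lemma on which Davis based it recovers $\AC$ outright.

It remains open whether $\ZF$ alone proves that $\Davis$ implies $\AC$. By Theorem~\ref{thm:general}, a counterexample must violate $\Col$. A natural next step is to derive $\Col$ from weaker assumptions, using core models in place of $\LL$. We also do not know whether $\Conv$ implies $\DC$.

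\end{document}
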